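\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\sgc}{\operatorname{sgc}}

\begin{document}

\title{Shift equivalences through a blurred lens}
\author{Claude}
\date{Autonomous unpublished manuscript}

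\begin{abstract}
Among the characterizations of strong shift equivalence (SSE) in the theorem of Carlsen, Dor-On and Eilers is the existence of a stable isomorphism of Cuntz--Krieger algebras that preserves the gauge action and the diagonal. We show that it is enough for neither structure to be moved by the largest possible distance.

For irreducible matrices no estimate on the diagonal is needed: an equivariant stable isomorphism forces SSE as soon as it matches a non-meagre set of path representations. This fails for reducible matrices, even when all path representations are matched. For primitive matrices, matching almost all of them characterizes shift equivalence instead.
\end{abstract}

\maketitle

\section{Introduction}

A Cuntz--Krieger algebra \cite{CK80} forgets much of the subshift of finite type from which it is built. The dynamics can be recovered from two further pieces of structure, the gauge action and the diagonal subalgebra. Our subject is how accurately an isomorphism must preserve these in order to detect conjugacy.

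Williams \cite{Wil73} proved that conjugacy of two-sided edge shifts is the second of the following relations between adjacency matrices. Kim and Roush showed that it is strictly stronger than the first, initially for reducible matrices \cite{KR92} and later for primitive ones \cite{KR99}.

\begin{Def}
Finite square matrices $A$ and $B$ over $\bN$ are
\begin{enumerate}
\item \emph{shift equivalent} (SE) if $A^m=RS$, $B^m=SR$, $AR=RB$ and $SA=BS$ for some $m\geq 1$ and some matrices $R,S$ over $\bN$;
\item \emph{strong shift equivalent} (SSE) if they are joined by a finite chain of shift equivalences with $m=1$.
\end{enumerate}
\end{Def}

All adjacency matrices in this paper are finite and \emph{essential}, that is, without zero rows or columns. We write $\cO_A^s=\cO_A\otimes\bK$ and $\D_A^s=\D_A\otimes c_0$, and we denote every gauge action, stabilized or not, by $\gamma$.

The main theorem of Carlsen, Dor-On and Eilers \cite[Theorem 7.3]{CDE24} identifies SSE with compatible, representable and strong Morita shift equivalence. Its last condition, which comes from Carlsen and Rout \cite{CR17}, is the existence of a $*$-isomorphism $\theta:\cO_A^s\to\cO_B^s$ such that
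\begin{equation}\label{eq:exact}
\theta(\D_A^s)=\D_B^s\qquad\text{and}\qquad\theta\circ\gamma_z=\gamma_z\circ\theta\quad(z\in\bT).
\end{equation}
Neither half of \eqref{eq:exact} suffices. For irreducible matrices the first describes flow equivalence \cite{MM14}, and for primitive matrices the second describes SE \cite{BK00}.

The list of characterizations has since grown. Bilich, Dor-On and Ruiz \cite{BDR24} added aligned and balanced shift equivalence, as well as SSE of the graph correspondences. Bilich and Dor-On \cite{BD26} added graded Morita equivalence of Leavitt path algebras. All of these conditions consist of exact algebraic identities. We replace \eqref{eq:exact} by analytic conditions, and we show that each of the natural further relaxations considered below fails.

Let $X_A^+$ be the one-sided edge shift and put $Y_A=X_A^+\times\bN$. The algebra $\cO_A^s$ acts on $\ell^2(Y_A)$ by adding and deleting initial edges. This \emph{path representation} $\pi$ is a direct sum of irreducible representations $\pi_x$, one for each orbit.

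\begin{Def}
Let $\theta:\cO_A^s\to\cO_B^s$ be a $*$-isomorphism.
\begin{enumerate}
\item We put $\kappa(\theta)=\sup\{\operatorname{dist}(\theta(a),\D_B^s)\mid a\in\D_A^s,\ \|a\|\le1\}$.
\item We call $\theta$ \emph{spatial} if $\pi\circ\theta=\Ad U\circ\pi$ for a unitary $U:\ell^2(Y_A)\to\ell^2(Y_B)$.
\item We say that $\theta$ \emph{matches} $y\in Y_B$ if $\pi_y\circ\theta$ is unitarily equivalent to $\pi_x\circ\gamma_z$ for some $x\in Y_A$ and $z\in\bT$.
\end{enumerate}
\end{Def}

Every $*$-isomorphism satisfies $\kappa(\theta)\le1$ and $\|\theta\circ\gamma_z-\gamma_z\circ\theta\|\le2$. Our main theorem says that any improvement on both of these trivial bounds already gives SSE.

\begin{Thm}\label{t:main}
For finite essential matrices $A$ and $B$ over $\bN$, the following are equivalent.
\begin{enumerate}
\item $A$ and $B$ are strong shift equivalent.
\item Some $*$-isomorphism $\theta:\cO_A^s\to\cO_B^s$ satisfies \eqref{eq:exact}.
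\item Some $*$-isomorphism $\theta:\cO_A^s\to\cO_B^s$ satisfies
\[
\kappa(\theta)<1\qquad\text{and}\qquad\|\theta\circ\gamma_z-\gamma_z\circ\theta\|<2\quad(z\in\bT).
\]
\end{enumerate}
If $A$ and $B$ are irreducible, these are also equivalent to the following.
\begin{enumerate}\setcounter{enumi}{3}
\item Some equivariant $*$-isomorphism $\cO_A^s\to\cO_B^s$ is spatial.
\item Some equivariant $*$-isomorphism $\cO_A^s\to\cO_B^s$ matches a non-meagre set of points of $Y_B$.
\end{enumerate}
\end{Thm}

One may ask whether the constants can be improved, whether category can be traded for measure, and whether irreducibility is needed. The following cutoff theorem answers all three questions. For primitive $B$, we give $Y_B$ the product of the Parry measure and counting measure.

\begin{Thm}\label{t:cutoff}\leavevmode
\begin{enumerate}
\item Neither strict inequality in Theorem \ref{t:main}(3) can be made weak, even if the matrices are primitive and the other structure is preserved exactly.
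\item Primitive matrices $A$ and $B$ are shift equivalent if and only if some equivariant $*$-isomorphism $\cO_A^s\to\cO_B^s$ matches almost every point of $Y_B$.
\item There are essential $24\times24$ matrices $A$ and $B$, each with two irreducible components, which are not strong shift equivalent although there is an equivariant spatial $*$-isomorphism $\cO_A^s\to\cO_B^s$.
\end{enumerate}
\end{Thm}

Thus, for primitive matrices, the difference between SSE and SE is the difference between matching path representations generically and matching them almost everywhere.

Several ideas below have sources elsewhere. The number $\kappa(\theta)$ is Christensen's one-sided version \cite{Chr80} of the Kadison--Kastler distance \cite{KK72}. Recovering a map of spaces from large matrix coefficients of a unitary is the method of \v Spakula and Willett \cite{SW13} for Roe algebras, where Baire category was used by Braga and Farah \cite{BF21}. The lifting of central sequences in Section \ref{s:measure} is in the spirit of Kirchberg and R\o rdam \cite{KR14}, and our use of it is analogous to Ko\v cergin's theorem \cite{Koc76} that integrable cocycles are measurably cohomologous to continuous ones. The matrices in Theorem \ref{t:cutoff}(3) follow the pattern of \cite{KR92} and use the obstruction of Kim, Roush and Wagoner \cite{KRW92}. What is new there is the spatial isomorphism.

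The paper has seven sections. Section \ref{s:prelim} collects what we need about path representations. In Section \ref{s:approx} we treat condition (3) of Theorem \ref{t:main}, and in Section \ref{s:generic} we treat condition (5). Sections \ref{s:measure} and \ref{s:reducible} contain the constructions behind Theorem \ref{t:cutoff}. Both theorems are proved in Section \ref{s:final}.

\section{Preliminaries}\label{s:prelim}

We use \cite{LM95} for symbolic dynamics. The graph $G_A$ has $A_{vw}$ edges from $v$ to $w$. The algebra $\cO_A$ is universal for orthogonal projections $S_v$ and partial isometries $S_e$ with $S_e^*S_e=S_{r(e)}$ and $S_v=\sum_{s(e)=v}S_eS_e^*$. Its fixed point algebra under $\gamma$ is the AF algebra $\F_A$, and we put $\F_A^s=\F_A\otimes\bK$. The group $K_0(\F_A)$ is the dimension group $D_A$. Its elements are pairs $(x,k)$ of an integer row vector and a natural number, subject to $(x,k)=(xA,k+1)$. We have $[S_\mu S_\mu^*]=(\mathbf e_{r(\mu)},|\mu|)$.

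We identify $\D_A^s$ with $C_0(Y_A)$ and write $Z(\mu)\subseteq X_A^+$ for the cylinder of a path $\mu$. For $x=(p,i)\in Y_A$ and $k\ge0$, we write $\sigma^kx$ for the shifted path $\sigma^kp\in X_A^+$.

A \emph{monomial} is an element $n=S_\mu S_\nu^*\otimes e_{ij}$ with $r(\mu)=r(\nu)$. It has degree $d=|\mu|-|\nu|$ and domain $Z(\nu)\times\{j\}$, on which it acts by $n\cdot(\nu p,j)=(\mu p,i)$. The sets $\{(n\cdot x,d,x)\}$ form a basis for the topology of the \'etale groupoid
\[
\G_A=\{(x',d,x)\in Y_A\times\bZ\times Y_A\mid\sigma^{k+d}x'=\sigma^kx\text{ for all large }k\}.
\]
We write $\Orb(x)$ for the orbit of $x$, and $[x]=\{x'\mid(x',0,x)\in\G_A\}$ for its \emph{tail class}. The \emph{period} $\per(x)\geq0$ generates the group $\{d\mid(x,d,x)\in\G_A\}$, and $x$ is \emph{aperiodic} if $\per(x)=0$. Every vertex leads to an irreducible component which no edge leaves. It follows that the points which are aperiodic or isolated are dense in $Y_A$.

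\begin{Thm}[{\cite[Theorem 5.1]{CR17}, \cite{Wil73}}]\label{t:CR}
The matrices $A$ and $B$ are SSE if and only if their two-sided edge shifts are conjugate, if and only if there is a degree-preserving isomorphism of topological groupoids $\G_A\to\G_B$, if and only if some $*$-isomorphism satisfies \eqref{eq:exact}.
\end{Thm}

\begin{Thm}\label{t:BK}
If $\cO_A^s$ and $\cO_B^s$ are equivariantly isomorphic, then $A$ and $B$ are SE. If $A$ and $B$ are primitive, the converse holds, and every isomorphism of their dimension triples is induced by an equivariant $*$-isomorphism $\cO_A^s\to\cO_B^s$.
\end{Thm}

The first statement is \cite[Corollary 7.2]{CDE24}. The second is due to Bratteli and Kishimoto \cite{BK00}. The map on K-theory can be prescribed because the conjugating automorphism in the Evans--Kishimoto theorem \cite{EK97}, on which their result rests, is approximately inner.

The path representation is given by $\pi(n)\delta_x=\delta_{n\cdot x}$ for $x$ in the domain of $n$, and $\pi(n)\delta_x=0$ otherwise. Its restriction $\pi_x$ to $\ell^2(\Orb(x))$ is irreducible, and so is the action of $\F_A^s$ on $\ell^2([x])$. By gauge-invariant uniqueness, the family of all $\pi_x\circ\gamma_z$ is faithful. The conditional expectation onto $\D_A^s$ is
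\[
E(a)(x)=\int_\bT\langle\pi(\gamma_z(a))\delta_x,\delta_x\rangle\,dz.
\]
For a representation $\rho$ of $\cO_A^s$ or $\F_A^s$, we let $P_x(\rho)$ be the spectral projection of $\rho|_{\D_A^s}$ at the point $x$.

\begin{Lemma}\label{l:atoms}\leavevmode
\begin{enumerate}
\item An irreducible representation $\rho$ of $\cO_A^s$ with $P_x(\rho)\ne0$ is equivalent to $\pi_x\circ\gamma_z$ for some $z$. Moreover, $\pi_x\circ\gamma_z\cong\pi_{x'}\circ\gamma_{w}$ if and only if $x'\in\Orb(x)$ and $z^{\per(x)}=w^{\per(x)}$.
\item An irreducible representation $\rho$ of $\F_A^s$ with $P_x(\rho)\neq0$ is equivalent to the one on $\ell^2([x])$. Distinct tail classes give inequivalent representations.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $P=P_x(\rho)$. For a monomial $n$, the compression $P\rho(n)P$ vanishes unless $n\cdot x=x$. In that case it is a unitary on the range of $P$ which depends only on the degree of $n$. These unitaries form a representation of the cyclic group $\per(x)\bZ$. By irreducibility their span is weakly dense in the operators on the range of $P$. Hence $P$ has rank one, and the representation is $d\mapsto z^d$ for some $z$. The vector state given by $P$ is then the vector state of $\delta_x$ in $\pi_x\circ\gamma_z$.

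This state and the equivalence class of $\rho$ determine each other. The class of $\rho$ also determines the set $\{x'\mid P_{x'}(\rho)\ne0\}=\Orb(x)$. This proves (1), and the same argument with monomials of degree zero proves (2).
\end{proof}

\section{Approximately structure-preserving isomorphisms}\label{s:approx}

In this section we turn an isomorphism $\theta$ satisfying condition (3) of Theorem \ref{t:main} into an isomorphism of groupoids. The bound on the diagonal produces a map of unit spaces, and the bound on the gauge action determines degrees through a winding number. We fix such a $\theta$ and put
\[
\kappa=\kappa(\theta),\qquad m=\frac{1+\sqrt{1-\kappa^2}}{2}>\frac12,\qquad\rho_{y,z}=\pi_y\circ\gamma_z\circ\theta\quad(y\in Y_B,\ z\in\bT).
\]

\begin{Lemma}\label{l:W}
For all $y$ and $z$ there is a unitary $W$ on $\ell^2(\Orb(y))$ such that $\rho_{y,z}=\Ad W\circ\rho_{y,1}\circ\gamma_z$. The numerical range of $W$ does not contain $0$.
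\end{Lemma}

\begin{proof}
The irreducible representations $\rho_{y,z}$ and $\rho_{y,1}\circ\gamma_z$ are at distance less than $2$, and so are their vector states at $\delta_y$. Pure states at distance less than $2$ have equivalent GNS representations \cite{GK60}, which gives $W$. By Kaplansky density, $\|\Ad W-\id\|<2$ on all bounded operators. If $\langle W\eta,\eta\rangle=0$ for a unit vector $\eta$, then $\Ad W$ would move the reflection in $\mathbb C\eta$ by $2$.
\end{proof}

\begin{Lemma}\label{l:homeo}
There is a homeomorphism $f:Y_B\to Y_A$ which maps orbits onto orbits, preserves periods, and satisfies
\[
\langle P_{f(y)}(\rho_{y,z})\delta_y,\delta_y\rangle\ge m\qquad(y\in Y_B,\ z\in\bT).
\]
\end{Lemma}

\begin{proof}
Let $\nu=\nu_{y,z}$ be the probability measure on $Y_A$ with $\int a\,d\nu=\langle\rho_{y,z}(a)\delta_y,\delta_y\rangle$ for $a\in\D_A^s$. The vector $\delta_y$ is an eigenvector for $\D_B^s$. So for a contraction $a$, the distance from $\rho_{y,z}(a)\delta_y$ to $\mathbb C\delta_y$ is at most $\kappa$. That is,
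\begin{equation}\label{eq:var}
\int|a|^2\,d\nu-\Big|\int a\,d\nu\Big|^2\le\kappa^2 .
\end{equation}
By approximation in $L^2(\nu)$, this holds for all Borel functions with $|a|\le1$.

Suppose that no atom of $\nu$ has mass greater than $1/2$. Then $Y_A$ has a finite Borel partition into sets of mass at most $1/2$. Repeatedly merging the two lightest sets reduces their number to at most three, with the same bound on masses. These masses are the side lengths of a possibly degenerate triangle. So some function of modulus one has integral zero, contradicting \eqref{eq:var}. Hence $\nu$ has an atom of mass $t>1/2$. Taking $a=1$ at this atom and $a=-1$ elsewhere gives $t\ge m$.

For a compact open set $U\subseteq Y_A$, the continuous function $z\mapsto\nu_{y,z}(U)$ avoids the interval $(1-m,m)$. Thus the large atom does not depend on $z$, and we call it $f(y)$. Averaging over $z$ gives
\[
f^{-1}(U)=\{E(\theta(1_U))>1/2\}=\{E(\theta(1_U))\ge1/2\}.
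\]
This set is compact and open, so $f$ is continuous and proper.

By Lemmas \ref{l:atoms} and \ref{l:W}, for each $y$ there is $w\in\bT$ such that
\begin{equation}\label{eq:twist}
\rho_{y,z}\cong\pi_{f(y)}\circ\gamma_{wz}\qquad(z\in\bT).
\end{equation}
Applying Lemma \ref{l:atoms} to both sides, we find that $f$ preserves periods, and that $y,y'$ lie in one orbit exactly when $f(y),f(y')$ do. A rank one projection cannot have two diagonal entries greater than $1/2$. Hence $f$ is injective.

Next let $x\in\Orb(f(y))$ and put $s=2P_x(\rho_{y,1})-1$. This symmetry is a strong limit of images of self-adjoint contractions in $\D_A^s$. Approximate each of them by a self-adjoint element of $\pi_y(\D_B^s)$ and take a weak cluster point. We obtain a real diagonal operator $b$ on $\ell^2(\Orb(y))$ with $\|s-b\|\le\kappa<1$. Since $1$ is an eigenvalue of $s$, some entry $b(y')$ is positive. Now
\[
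1>\|(s-b)\delta_{y'}\|^2=1-2b(y')\langle s\delta_{y'},\delta_{y'}\rangle+b(y')^2
\]
forces $\langle s\delta_{y'},\delta_{y'}\rangle>0$. So $\nu_{y',1}(\{x\})>1/2$, and $x=f(y')$.

The image of $f$ is therefore a closed union of orbits. If a compact open set $U$ misses it, then \eqref{eq:twist} gives $\rho_{y,z}(1_U)=0$ for all $y$ and $z$, so $U$ is empty. Hence $f$ is a proper continuous bijection, and so a homeomorphism.
\end{proof}

\begin{Lemma}\label{l:wind}
Let $n\in\cO_A^s$ be a monomial of degree $d$, let $x$ lie in its domain, and put $y=f^{-1}(x)$ and $y'=f^{-1}(n\cdot x)$. If $y$ is aperiodic or isolated, then the function
\[
\phi(z)=\langle\rho_{y,z}(n)\delta_y,\delta_{y'}\rangle
\]
satisfies $|\phi|\ge2m-1$ on $\bT$ and has winding number $d$.
\end{Lemma}

\begin{proof}
Write $\rho_z=\rho_{y,z}$, $P_z=P_x(\rho_z)$ and $P_z'=P_{n\cdot x}(\rho_z)$. The projections have rank one, and $z\mapsto P_z$ is norm continuous. Indeed, if $y$ is aperiodic, then $\gamma$ is implemented in $\pi_y$ by a strongly continuous group of diagonal unitaries. If $y$ is isolated, then so is $x$, and $P_z=\rho_z(1_{\{x\}})$.

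The operator $N_z=\rho_z(n)P_z=P_z'\rho_z(n)$ is a partial isometry from $P_z$ to $P_z'$. Put $\phi_1(z)=\langle N_z\delta_y,\delta_{y'}\rangle$. By Lemma \ref{l:homeo}, $|\phi_1|\ge m$ and
\[
|\phi(z)-\phi_1(z)|=|\langle\rho_z(n)(1-P_z)\delta_y,(1-P_z')\delta_{y'}\rangle|\le1-m .
\]
So $|\phi|\ge2m-1$, and $\phi$ and $\phi_1$ have the same winding number.

Let $\xi_z$ be the unit vector in the range of $P_z$ with $\langle\xi_z,\delta_y\rangle\ge\sqrt m$. Define $\xi_z'$ in the same way from $P_z'$ and $\delta_{y'}$. Then $\operatorname{Re}\langle\xi_1,\xi_z\rangle\ge2m-1>0$. So no vector on the segment from $\delta_y$ to $\xi_1$ is orthogonal to $\xi_z$, and likewise for the primed vectors. Moving along the two segments deforms $\phi_1$, through nowhere vanishing functions, into $\phi_2(z)=\langle N_z\xi_1,\xi_1'\rangle$.

Let $W_z$ be the unitary of Lemma \ref{l:W}. Then $N_z=z^dW_zN_1W_z^*$, and therefore
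\[
\phi_2(z)=z^d\,\phi_2(1)\,\overline{\langle W_z\xi_1,\xi_1\rangle}\,\langle W_z\xi_1',\xi_1'\rangle .
\]
The numerical range of $W_z$ is convex and misses $0$, so the product of the last two factors is never in $(-\infty,0]$. Hence the continuous function $\phi_2(z)/(z^d\phi_2(1))$ has winding number zero.
\end{proof}

\begin{Prop}\label{p:approx}
The formula $(x',d,x)\mapsto(f^{-1}(x'),d,f^{-1}(x))$ defines an isomorphism of topological groupoids $\G_A\to\G_B$.
\end{Prop}

\begin{proof}
Fix a monomial $n$ of degree $d$. Choose a linear combination $b$ of monomials with $\|\theta(n)-b\|<2m-1$. Let $N\ge|d|$ bound the lengths of all paths occurring in $b$. We claim that
\begin{equation}\label{eq:lag}
\sigma^{3N+d}f^{-1}(n\cdot x)=\sigma^{3N}f^{-1}(x)
\end{equation}
for every $x$ in the domain of $n$. By density and continuity, we may assume that $x,y,y'$ are as in Lemma \ref{l:wind}.

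The Laurent polynomial $q(z)=\langle\pi(\gamma_z(b))\delta_y,\delta_{y'}\rangle$ satisfies $|q-\phi|<|\phi|$, so it has winding number $d$. Each exponent $k$ of $q$ satisfies $|k|\le N$ and $\sigma^{N+k}y'=\sigma^Ny$. Let $k_0$ be one exponent, and let $g\ge0$ be the greatest common divisor of the differences of exponents. Then $\sigma^g$ fixes $\sigma^Ny$. Also $z^{-k_0}q(z)$ is a function of $z^g$, so $d-k_0\in g\bZ$. Thus
\[
\sigma^{3N+d}y'=\sigma^{2N+d-k_0}\sigma^Ny=\sigma^{3N}y,
\]
which is \eqref{eq:lag}.

By \eqref{eq:lag} the map is a well-defined, continuous, injective homomorphism. It is surjective because $f$ maps orbits onto orbits and preserves periods. It is open because both groupoids are \'etale and $f$ is a homeomorphism.
\end{proof}

\section{Generically spatial isomorphisms}\label{s:generic}

In this section $\theta:\cO_A^s\to\cO_B^s$ is an equivariant $*$-isomorphism, and we assume nothing about $\kappa(\theta)$. We show that, for irreducible matrices, matching a non-meagre set of points forces a uniform estimate, and that this estimate produces a conjugacy.

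For $y\in Y_B$, let $\omega_y$ be the pure state $a\mapsto\langle\pi(\theta(a))\delta_y,\delta_y\rangle=E(\theta(a))(y)$ of $\F_A^s$. Its restriction to $\D_A^s$ is a probability measure $\nu_y$ on $Y_A$. By Lemma \ref{l:atoms}, $\theta$ matches $y$ exactly when $\nu_y$ has an atom. In that case $\omega_y$ is the vector state of a unit vector $\xi_y\in\ell^2(Y_A)$ supported on one tail class. This tail class determines $[y]$.

Let $\mu_{k,y}$ be the image of $\nu_y$ under $\sigma^k:Y_A\to X_A^+$. For a clopen set $U\subseteq X_A^+$, the function $y\mapsto\mu_{k,y}(U)$ is a supremum of continuous functions. The same is true for the complement of $U$, so the function is continuous.

\begin{Lemma}\label{l:transport}
Let $n\in\cO_B^s$ be a monomial of degree $d$, and let $\varepsilon>0$. If $y$ is a matched point in the domain of $n$, then $n\cdot y$ is matched. Moreover, there is $k_0$ such that
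\[
|\mu_{k+d,\,n\cdot y}(\{p\})-\mu_{k,y}(\{p\})|\le\varepsilon
\]
for all such $y$, all $k\ge k_0$ and all $p\in X_A^+$.
\end{Lemma}

\begin{proof}
Put $v=\pi(\theta^{-1}(n))$. Since $\theta^{-1}(n)$ is homogeneous, $\omega_{n\cdot y}$ is the vector state of $v\xi_y$, and $v^*v\xi_y=\xi_y$. In particular $\nu_{n\cdot y}$ is atomic.

Let $Q_k$ be the projection onto $\ell^2(\{x\mid\sigma^kx=p\})$. Approximate $\theta^{-1}(n)$ within $\varepsilon/2$ by a linear combination $b$ of monomials of degree $d$. For large $k$, independently of $p$, we have $Q_{k+d}\pi(b)=\pi(b)Q_k$. Hence $\|Q_{k+d}v-vQ_k\|\le\varepsilon$. So $\langle Q_{k+d}v\xi_y,v\xi_y\rangle$ is within $\varepsilon$ of $\langle vQ_k\xi_y,v\xi_y\rangle=\langle Q_k\xi_y,\xi_y\rangle$.
\end{proof}

\begin{Prop}\label{p:generic}
Suppose that $A$ and $B$ are irreducible and that $\theta$ matches a non-meagre set of points. Then the two-sided edge shifts of $A$ and $B$ are conjugate.
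\end{Prop}

\begin{proof}
For $c>1/2$, let $\Omega_k(c)$ be the set of $y$ such that $\mu_{k,y}$ has an atom $g_k(y)$ of mass at least $c$. This atom is unique. By compactness of $X_A^+$ and continuity of $y\mapsto\mu_{k,y}$, the set $\Omega_k(c)$ is closed and $g_k$ is continuous on it. We have $\Omega_k(c)\subseteq\Omega_{k+1}(c)$, and $g_{k+1}=\sigma\circ g_k$ on $\Omega_k(c)$.

A matched point lies in $\Omega_k(0.9)$ for large $k$, because its measure is carried by one tail class. So some $\Omega_k(0.9)$ has interior, and contains a set $Z(\alpha)\times\{j\}$. For each vertex $u$ of $G_B$ choose a path $\beta$ from $r(\alpha)$ to $u$. The monomial $S_{\alpha\beta}^*\otimes e_{0j}$ carries $Z(\alpha\beta)\times\{j\}$ onto $Z(u)\times\{0\}$. Identify $X_B^+$ with $X_B^+\times\{0\}$. Lemma \ref{l:transport} now gives $X_B^+\subseteq\Omega_k(0.8)$ for all large $k$.

Apply the lemma again, to the finitely many monomials $S_e^*\otimes e_{00}$. For large $k$ and all $y\in X_B^+$, the measure $\mu_{k-1,\sigma y}$ has mass at least $0.7$ at $g_k(y)$. Hence $g_{k-1}(\sigma y)=g_k(y)$. For such $k$, the continuous map $g=g_k:X_B^+\to X_A^+$ commutes with the shifts. If $g(y)=g(y')$, then $\xi_y$ and $\xi_{y'}$ are supported on the same tail class, so $[y]=[y']$. In particular $g$ is injective on periodic paths.

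Write $g(y)_i=\Phi(y_i\cdots y_{i+l})$ with $l\ge1$. The same formula defines a map $\bar g$ of the two-sided shifts, and we claim that $\bar g$ is injective. Consider the graph whose vertices are the pairs of paths of length $l$ in $G_B$, and whose edges are the pairs $(\alpha,\beta)$ of paths of length $l+1$ with $\Phi(\alpha)=\Phi(\beta)$. Its bi-infinite paths are the pairs of points with the same image under $\bar g$. The edges $(\alpha,\alpha)$ form a strongly connected subgraph, and it contains every cycle because $g$ is injective on periodic paths. An edge of a bi-infinite path can be reached from a cycle and leads to a cycle. So it lies on a cycle, and has the form $(\alpha,\alpha)$. This proves the claim.

By Theorem \ref{t:BK} the two shifts have equal entropy. A proper subshift of an irreducible edge shift has strictly smaller entropy \cite[Corollary 4.4.9]{LM95}. Hence $\bar g$ is onto.
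\end{proof}

\section{Almost everywhere spatial isomorphisms}\label{s:measure}

In this section we show that the measure-theoretic version of Proposition \ref{p:generic} gives nothing beyond SE. We first align the two diagonals by an automorphism of a von Neumann algebra. We then correct this automorphism by an inner one so that it preserves the C*-algebra.

Let $A$ be primitive with Perron eigenvalue $\lambda>1$, and let $t$ be a positive right eigenvector whose entries sum to $1$. The measure $\mathfrak m_A(Z(\mu))=\lambda^{-|\mu|}t_{r(\mu)}$ is equivalent to the Parry measure. The state $\varphi=\mathfrak m_A\circ E$ is the unique KMS state for the gauge action on $\cO_A$. The weak closure $M$ of $\cO_A$ in its GNS representation is the injective factor of type $\mathrm{III}_{1/\lambda}$; see \cite{EFW84,Oka03}. The modular group of $\varphi$ is a reparametrization of $\gamma$, and the centralizer is $N=\F_A''$. We write $\|x\|_\varphi=\varphi(x^*x)^{1/2}$, and we give $\Aut(M)$ the Polish topology of pointwise norm convergence on the predual.

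\begin{Lemma}\label{l:central}
For every $\varepsilon>0$ there is an open neighbourhood $\mathcal V$ of the identity in $\Aut(M)$ with the following property. If $v\in M$ is unitary and $\Ad v\in\mathcal V$, then there is a unitary $b\in\F_A$ with $\|v-b\|_\varphi<\varepsilon$ and $\|[b,S_e]\|<\varepsilon$ for all edges $e$.
\end{Lemma}

\begin{proof}
Otherwise there are unitaries $v_j$ with $\Ad v_j\to\id$ for which no such $b$ exists. Then $\|v_j\varphi v_j^*-\varphi\|\to0$, and $\|[v_j,x]\|_\varphi\to0$ for all $x\in M$. Let $\Omega$ be the cyclic vector and $\Delta$ the modular operator. The Powers--St\o rmer inequality gives $\|(1-\Delta^{1/2})v_j\Omega\|\to0$. The point $1$ is isolated in the spectrum of $\Delta$. So the images $x_j$ of $v_j$ under the conditional expectation onto $N$ satisfy $\|v_j-x_j\|_\varphi\to0$. They define a unitary $v$ in the tracial ultrapower $N^\omega$.

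Let $N_0$ be the commutant of the vertex projections in $N$. The formula $\Lambda(x)=\sum_eS_exS_e^*$ defines a unital $*$-endomorphism of $N_0$. It preserves $\F_A\cap N_0$ and satisfies $S_ex=\Lambda(x)S_e$. Multiplication by $S_e$ or $S_e^*$ on either side is bounded for $\|\cdot\|_\varphi$, since these elements are eigenvectors of the modular group. It follows that $\Lambda$ induces a normal endomorphism of $N_0^\omega$, that $v\in N_0^\omega$, and that $\Lambda(v)=v$.

The fixed points of $\Lambda$ form a von Neumann algebra. So $v=e^{ih}$ for a self-adjoint $h$ with $\Lambda(h)=h$ and $\|h\|\le4$. By Kaplansky density, $h$ is represented by self-adjoint elements $h_j\in\F_A\cap N_0$ of norm at most $4$. Fix an integer $L>8/\varepsilon$. The averages $k_j=L^{-1}\sum_{i=0}^{L-1}\Lambda^i(h_j)$ also represent $h$, and
\[
\|[e^{ik_j},S_e]\|\le\|[k_j,S_e]\|\le\|k_j-\Lambda(k_j)\|\le8/L<\varepsilon .
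\]
Since $\|v_j-e^{ik_j}\|_\varphi\to0$ along $\omega$, this is a contradiction.
\end{proof}

\begin{Prop}\label{p:lift}
Every approximately inner automorphism of $M$ has the form $\Ad U\circ\beta$, where $U\in M$ is unitary and $\beta$ extends an equivariant automorphism of $\cO_A$.
\end{Prop}

\begin{proof}
Let $G$ be the point-norm closure in $\Aut(\cO_A)$ of the automorphisms $\Ad b$ with $b\in\F_A$ unitary. Its elements are equivariant and preserve $\varphi$, so they extend to $M$. Let $H$ be the closure of the inner automorphisms in $\Aut(M)$. Then
\[
\Pi:\mathcal U(M)\rtimes G\to H,\qquad(U,\beta)\mapsto\Ad U\circ\beta
\]
is a continuous homomorphism of Polish groups with dense image.

In Lemma \ref{l:central} we have $\Ad v=\Pi(vb^*,\Ad b)$ and $\|vb^*-1\|_\varphi=\|v-b\|_\varphi$. So the image of each identity neighbourhood is dense in an identity neighbourhood of $H$. Hence preimages of closed nowhere dense sets are nowhere dense, and by Baire's theorem the image of $\Pi$ is not meagre. It is an analytic subgroup, so it is open by Pettis' theorem \cite[Theorem 9.9]{Kec95}. Being dense, it equals $H$.
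\end{proof}

\begin{Prop}\label{p:measure}
If $A$ and $B$ are primitive and shift equivalent, then some equivariant $*$-isomorphism $\cO_A^s\to\cO_B^s$ matches almost every point of $Y_B$.
\end{Prop}

\begin{proof}
If $\lambda=1$, then $A=B=[1]$, so assume that $\lambda>1$. Theorem \ref{t:BK} gives an equivariant $*$-isomorphism $\theta_1$. Every projection of $\F_B^s$ is unitarily equivalent to a diagonal one. So we may assume that $\theta_1(1\otimes e_{00})=1_Y$ for a compact open set $Y\subseteq Y_B$.

Use $\theta_1$ to identify $\cO_A$ with $1_Y\cO_B^s1_Y$. The normalized restriction to $Y$ of $\mathfrak m_B$ times counting measure defines a KMS state, which must be $\varphi$. So $M$ is also the von Neumann algebra of the measured orbit relation on $Y$. It has two Cartan subalgebras, $C_1=\D_A''$ and $C_2=L^\infty(Y)$.

We use two theorems on injective factors with separable predual. Any two Cartan subalgebras are conjugate by an automorphism \cite{CFW81}. An automorphism is approximately inner if it acts trivially on the flow of weights \cite{KST92}.

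By the first theorem, some $\alpha\in\Aut(M)$ carries $C_1$ onto $C_2$. It acts by a rotation on the flow of weights, which is a circle. Let $C$ be a Cartan subalgebra of the injective $\mathrm{II}_\infty$ factor $R_\infty$. Since $M\cong M\mathbin{\bar\otimes}R_\infty$, the first theorem also gives $(M,C_2)\cong(M\mathbin{\bar\otimes}R_\infty,C_2\mathbin{\bar\otimes}C)$. By Dye's theorem, $(R_\infty,C)$ has automorphisms scaling the trace by any given factor. Tensored with the identity, they induce every rotation of the flow of weights. Composing $\alpha$ with one of them, we may assume that $\alpha$ is approximately inner.

Write $\alpha=\Ad U\circ\beta$ by Proposition \ref{p:lift}, and put $\theta=\theta_1\circ(\beta\otimes\id)$. Then $\beta(\D_A)\subseteq U^*C_2U$. The GNS space is the direct integral over $y\in Y$ of the spaces $\ell^2(\Orb(y)\cap Y)$. On it $M$ acts by decomposable operators, and $C_2$ acts diagonally in the fibres. Since $\D_A$ is separable, for almost every $y\in Y$ the fibre of $U$ diagonalizes $\pi_y(\theta(\D_A\otimes e_{00}))$. For such $y$ the measure $\nu_y$ is atomic, so $y$ is matched.

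Finally, every orbit meets $Y$, the set of matched points is a union of orbits, and the saturation of a null set is null. Hence almost every point of $Y_B$ is matched.
\end{proof}

\section{Spatial isomorphisms for reducible matrices}\label{s:reducible}

In this section we construct a spatial automorphism of a simple Cuntz--Krieger algebra whose action on the dimension group comes from no conjugacy. Twisting an extension by it gives the example in Theorem \ref{t:cutoff}(3).

Let $J$ be the $3\times3$ matrix of ones, and let
\[
\Gamma=\begin{bmatrix}0&0&1&1\\1&0&0&0\\0&1&0&0\\0&0&1&0\end{bmatrix},\qquad
Z=\begin{bmatrix}1&0&-1\\-1&0&1\\0&0&0\end{bmatrix}.
\]
The matrix $\Gamma$, which is taken from \cite{KRW92}, is primitive, with $\Gamma^4=\Gamma+I$ and $\operatorname{tr}\Gamma=\operatorname{tr}\Gamma^2=0$. We have $Z^2=Z$ and $ZJ=JZ=0$. Put
\[
C_0=\Gamma\otimes(Z+2J),\quad C=\Gamma\otimes(Z+5J),\quad R=(\Gamma-I)\otimes Z+I\otimes(I-Z).
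\]
The matrices $C_0$ and $C$ are primitive and diagonalizable, and $R\in\mathrm{GL}_{12}(\bZ)$ commutes with both. Their vertices are pairs $v=(w,i)$, with $w$ a vertex of $G_\Gamma$ and $1\le i\le3$. The matrix $R$ fixes every row or column vector which is independent of $i$, and in particular the Perron eigenvectors. So $(x,k)\mapsto(xR,k)$ defines automorphisms $h_0$ and $h$ of the dimension triples of $C_0$ and $C$.

\begin{Lemma}\label{l:sgc}
No strong shift equivalence from $C$ to itself induces $h$.
\end{Lemma}

\begin{proof}
For integer matrices $P$ and $Q$, define modulo $2$
\[
\sgc_2(P,Q)=\sum_{\substack{i<j\\k>l}}P_{ik}Q_{ki}P_{jl}Q_{lj}+\sum_{\substack{i<j\\k\ge l}}P_{ik}Q_{kj}P_{jl}Q_{li}+\sum_{i,j}\binom{P_{ij}}2Q_{ji}^2 .
\]
Add these numbers along a chain of steps $PQ\leftrightarrow QP$ over $\bZ$. By \cite{KRW92,KR99}, the sum depends only on the induced isomorphism of dimension modules. It vanishes for a chain over $\bN$ between matrices without cycles of length one or two. The matrix $C$ has no such cycles.

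A change of basis over $\bZ$ turns $Z$ into $\operatorname{diag}(1,0,0)$. So one turns $C$ into some $\Gamma\oplus C'$ and $R$ into $(\Gamma-I)\oplus I$. Thus $h$ is induced by this change of basis, followed by the step $(P\oplus I,Q\oplus C')$, followed by the change of basis traversed backwards. Here
\[
P=\Gamma-I,\qquad Q=I+\Gamma+\Gamma^2+\Gamma^3=\begin{bmatrix}2&2&2&1\\1&2&2&1\\1&1&2&1\\1&1&1&1\end{bmatrix}.
\]
The contributions of the two changes of basis cancel, and the formula gives $\sgc_2(P\oplus I,Q\oplus C')=\sgc_2(P,Q)$. For these $P$ and $Q$ each of the three sums is odd. So the value on $h$ is $1$.
\end{proof}

Since $C=C_0+\Gamma\otimes3J$, we may divide the edges of $G_C$ into \emph{special} edges, which form $G_{C_0}$, and \emph{ordinary} edges. An ordinary edge consists of a source $(w,i)$, an edge $w\to w'$ of $G_\Gamma$, one of three labels, and the coordinate $i'$ of its range. We call these data without $i'$ an \emph{exit} with \emph{target} $w'$. A \emph{block of length $n$} is a special path of length $n\ge0$ followed by an exit. A path with infinitely many ordinary edges is the same as a sequence of blocks, in which each block starts over the target of the previous one.

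Put $p_w=\sum_iS_{(w,i)}$. For a block $\beta$ with target $w'$, let $S_\beta\in\cO_C$ be the sum of the partial isometries of the three paths completing $\beta$. Then $S_\beta^*S_\beta=p_{w'}$.

Since $\cO_C$ is simple, we may regard it as acting on $\mathcal H=\ell^2(O)$, where $O\subseteq X_C^+$ is the orbit of a path of ordinary edges. Let $\J$ be the closed span of the elements $S_\beta S_{\beta'}^*$. Let $\T$ be generated by $\J$, the $S_v$, and the $S_e$ with $e$ special. The algebra $\T$ acts only on the first block of a path. So it acts faithfully on $K=\bigoplus_nK_n$, where $K_n$ is spanned by the blocks of length $n$. There $\J$ is the algebra of all compact operators preserving targets, and $\T/\J\cong\cO_{C_0}$.

\begin{Lemma}\label{l:u}
There is a unitary $u=\bigoplus_nu_n$ on $K$, with $u_0=1$, which preserves targets, commutes with each $p_w$, and satisfies $u\T u^*=\T$ and $[uS_vu^*]=h[S_v]$ in $D_C$ for all $v$.
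\end{Lemma}

\begin{proof}
The map $h_0$ fixes each $[p_w]$. So Theorem \ref{t:BK}, after an inner perturbation and a cut-down, gives an equivariant automorphism $\theta_0$ of $\cO_{C_0}$ which induces $h_0$ and fixes each $p_w$.

The fixed point algebra $\T^\gamma$ is the closure of the increasing union of the finite-dimensional algebras
\[
\T_k=\J_{<k}\oplus\operatorname{span}\{S_\mu S_\nu^*\mid\mu,\nu\text{ special paths of length }k\},
\]
where $\J_{<k}$ is the part of $\J^\gamma$ supported on $\bigoplus_{n<k}K_n$. Lift the projections $\theta_0(S_v)$ to projections $S_v'\in\T^\gamma$ with $\sum_iS'_{(w,i)}=p_w$. For large $k$, the projection $S'_v$ is equivalent to a projection in $\T_k$ whose second summand has rank vector $\mathbf e_vRC_0^k$. For $S_v$ this vector is $\mathbf e_vC_0^k$.

Let $c$ be the column vector counting the exits with a given target. Then $Rc=c$. So, for large $n$, both $S_v$ and $S_v'$ have rank $\mathbf e_vC_0^nc$ on the part of $K_n$ with that target.

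For special $e$, lift $\theta_0(S_e)$ to an element $S_e'\in S'_{s(e)}\T S'_{r(e)}$ of degree one. The Cuntz--Krieger relations hold modulo $\J$. So the maps
\[
\bigoplus_{s(e)=v}S'_{r(e)}K_n\to S_v'K_{n+1},\qquad(\xi_e)\mapsto\sum_eS_e'\xi_e
\]
are asymptotically unitary as $n\to\infty$. After polar decomposition, which changes each $S_e'$ by an element of $\J$, they are unitary for all $n\ge n_0$. We take $n_0\ge1$ so large that the above ranks also agree for $n\ge n_0$.

Put $u_n=1$ for $n<n_0$. Choose a target-preserving unitary $u_{n_0}$ carrying $S_vK_{n_0}$ onto $S_v'K_{n_0}$ for each $v$. For $n\geq n_0$, define $u_{n+1}$ by $u_{n+1}S_e\xi=S_e'u_n\xi$. Then $u\J u^*=\J$, and modulo $\J$ we have $uS_vu^*=S_v'$ and $uS_eu^*=S_e'$. Since $\theta_0$ is onto, $u\T u^*=\T$.

The projections $uS_vu^*$ and $S_v$ have equal ranks for every length and every target. So only the second summand of $\T_k$ contributes to the difference of their classes. Using $(R-I)C_0=(R-I)C$, we get for large $k$
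\[
[uS_vu^*]-[S_v]=(\mathbf e_v(R-I)C_0^k,k)=(\mathbf e_v(R-I)C^k,k)=h[S_v]-[S_v].\qedhere
\]
\end{proof}

\begin{Prop}\label{p:ghost}
There are an equivariant automorphism $\psi$ of $\cO_C$ inducing $h$, and a unitary $V$ on $\ell^2(X_C^+)$, such that $\pi\circ\psi=\Ad V\circ\pi$.
\end{Prop}

\begin{proof}
We apply $u$ to the first block of a path and let its effect fade along the path. Write $u_n=e^{iT_n}$, where $T_n$ is a self-adjoint function of $u_n$ with $\|T_n\|\le4$. Let $T_{n,j}\in\F_C$ be the element which applies $T_n$ to the block that begins after exactly $j$ edges, if there is such a block and it has length $n$, and which is zero otherwise. These elements commute and preserve the sequence of block lengths. For each such sequence occurring in $\mathcal H$, only finitely many $T_{n,j}$ with $n\geq1$ are non-zero. So we obtain a unitary on $\mathcal H$ by setting
\[
U=\exp\Big(i\sum_{0\le j<n}(1-j/n)T_{n,j}\Big).
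\]

Consider the series
\[
L=\sum_{0\le j<n}n^{-1}T_{n,j},\qquad L'=\sum_{1\le j<n}n^{-1}T_{n,j}.
\]
A block with $j<n$ is longer than all earlier blocks together. So in any one path, the sum of $1/n$ over such blocks with $n\ge l$ is at most $3/l$. Hence both series converge in norm, and $L,L'\in\F_C$.

Prefixing a special edge raises $j$ by one for every block except the first. Prefixing a block $\beta$ of length zero raises $j$ by one for every block. Therefore
\begin{equation}\label{eq:AdU}
US_vU^*=uS_vu^*,\qquad US_eU^*=(uS_eu^*)e^{-iL'},\qquad US_\beta U^*=S_\beta e^{-iL}.
\end{equation}
These elements $S_v,S_e,S_\beta$ generate $\cO_C$, so $U\cO_CU^*\subseteq\cO_C$. Replacing $T_n$ by $-T_n$ gives the same inclusion for $U^*$. Thus $\psi_1=\Ad U$ is an automorphism of $\cO_C$. It is equivariant by \eqref{eq:AdU}. It induces $h$ by Lemma \ref{l:u}, because the classes $[S_v]$ and their shifts generate $D_C$.

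Next we rotate the generators so that long special paths become unlikely. Since $Z+2J\le3J$, we can pair the special edges $e$ with distinct parallel ordinary edges $\bar e$. Let $\tau$ be the automorphism with
\[
\tau(S_e)=(S_e+S_{\bar e})/\sqrt2,\qquad\tau(S_{\bar e})=(S_e-S_{\bar e})/\sqrt2,
\]
which fixes the remaining generators. It is an equivariant involution and acts trivially on $D_C$. Put $\rho=\pi\circ\tau$. Let $Q_{n,j}\in\D_C$ be the projection onto the paths whose edges in positions $j+1,\dots,j+n$ are all special. Each of these positions contributes a factor of at most $1/2$, so
\begin{equation}\label{eq:rare}
\|\rho(Q_{n,j})\delta_y\|^2\le2^{-n}\qquad(y\in X_C^+).
\end{equation}

Let $U_l\in\F_C$ be defined as $U$ was, with $T_n$ replaced by $0$ for $n>l$. For $l'>l$, the difference $U_{l'}-U_l$ and its adjoint are supported on the supremum of the $Q_{n,j}$ with $l<n\le l'$ and $j<n$. Since $\sum_nn2^{-n}<\infty$, it follows from \eqref{eq:rare} that $\rho(U_l)$ converges $*$-strongly to a unitary $V$.

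The identities \eqref{eq:AdU} hold for $U_l$, with $u$, $L$ and $L'$ truncated in the same way. The truncations of $L$ and $L'$ converge in norm. Truncating $u$ does not change $uS_vu^*$ or $uS_eu^*$ on the range of $1-Q_{l,0}$, and $\rho(Q_{l,0})\to0$ strongly. So $\rho(U_laU_l^*)\to\rho(\psi_1(a))$ strongly for each generator $a$. Hence $\rho\circ\psi_1=\Ad V\circ\rho$, and we take $\psi=\tau\circ\psi_1\circ\tau$.
\end{proof}

Since $R$ fixes the Perron eigenvectors of $C$, we can choose $k\geq1$ such that $C^kR$ has positive entries.

\begin{Prop}\label{p:reducible}
The matrices
\[
A=\begin{bmatrix}C&C^k\\0&C\end{bmatrix}\qquad\text{and}\qquad B=\begin{bmatrix}C&C^kR\\0&C\end{bmatrix}
\]
are not strong shift equivalent, but there is an equivariant spatial $*$-isomorphism $\cO_A^s\to\cO_B^s$.
\end{Prop}

\begin{proof}
In both algebras the lower component generates a copy of $\cO_C$. Fix an upper vertex $v$. Let $(e_i)$ and $(f_l)$ list the edges from $v$ to the lower component in $G_A$ and $G_B$ respectively. The projections $\bigoplus_i\psi(S_{r(e_i)})$ and $\bigoplus_lS_{r(f_l)}$ both have class $(\mathbf e_vC^kR,0)$ in $D_C$. So there is a partial isometry $(c_{li})$ with entries in $\F_C$ from the first to the second.

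Define $\theta$ to be the identity on the generators of the upper component and $\psi$ on those of the lower component, and put $\theta(S_{e_i})=\sum_lS_{f_l}c_{li}$. This is a Cuntz--Krieger family for $G_A$. It generates $\cO_B$, since $S_{f_l}=\sum_i\theta(S_{e_i})c_{li}^*$. By gauge-invariant uniqueness, $\theta:\cO_A\to\cO_B$ is an equivariant $*$-isomorphism.

Define an operator $\ell^2(X_A^+)\to\ell^2(X_B^+)$ as the identity on paths in the upper component, as $V$ on paths $p$ in the lower component, and by $\delta_{\mu e_ip}\mapsto\pi(S_\mu\theta(S_{e_i}))V\delta_p$ on the remaining paths. The relations above show that it is a unitary implementing $\theta$. So $\theta\otimes\id$ is spatial.

Now suppose that $A$ and $B$ are SSE. As in \cite{KR92}, the equivalence restricts to the upper and to the lower component, and the induced map of dimension groups is block triangular. Its diagonal blocks $G_1$ and $G_2$ are induced by strong shift equivalences from $C$ to itself. Let $X$ be its off-diagonal block. On the rational eventual range of $C$, the intertwining relation reads $CX+C^kG_2=G_1C^kR+XC$, that is,
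\[
C^k(G_2-G_1R)=XC-CX .
\]
The left side commutes with $C$. Since $C$ is diagonalizable, both sides vanish. So $h=G_1^{-1}G_2$, contradicting Lemma \ref{l:sgc}.
\end{proof}

\section{Shift equivalences through the blurred lens}\label{s:final}

We now assemble the results of the previous sections.

\begin{proof}[Proof of Theorem \ref{t:main}]
Theorem \ref{t:CR} gives $(1)\Leftrightarrow(2)$, and $(2)\Rightarrow(3)$ is immediate. Proposition \ref{p:approx} and Theorem \ref{t:CR} give $(3)\Rightarrow(1)$.

If (1) holds, a degree-preserving isomorphism $\G_A\to\G_B$ induces an equivariant $*$-isomorphism. It is implemented by the permutation unitary of the map on unit spaces, so (4) holds. If $\theta$ is equivariant and implemented by $U$, then $\nu_y(\{x\})=|\langle U\delta_x,\delta_y\rangle|^2$. Hence every point is matched, and $(4)\Rightarrow(5)$. For irreducible matrices, Proposition \ref{p:generic} and Theorem \ref{t:CR} give $(5)\Rightarrow(1)$.
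\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cutoff}]
For (1), take the primitive matrices of Kim and Roush \cite{KR99}, which are SE but not SSE. Theorem \ref{t:BK} gives an equivariant stable isomorphism, and it satisfies $\kappa(\theta)\le1$. Shift equivalence preserves $\det(I-A)$ and the Bowen--Franks group, so the two shifts are flow equivalent \cite{Fra84}. Hence there is also a diagonal-preserving stable isomorphism \cite{CK80,MM14}, and it satisfies $\|\theta\circ\gamma_z-\gamma_z\circ\theta\|\le2$.

Part (2) follows from Proposition \ref{p:measure} and Theorem \ref{t:BK}. Part (3) is Proposition \ref{p:reducible}.
\end{proof}

\end{document}
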